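\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\usepackage{mathtools, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\MOD}{\mathbb{M}\mathrm{od}}
\newcommand{\PROF}{\mathbb{P}\mathrm{rof}}
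\newcommand{\Set}{\mathrm{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pto}{\nrightarrow}
\newcommand{\cell}[1]{\langle #1 \rangle}

\title{Gluing scalars into double categories:\\ length and internalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The length of a double category measures how many rounds of composition are needed to build every cell generated by its globular cells and unit cells.
It has been conjectured that every framed bicategory has length one.
In this paper, we disprove the conjecture: the framed bicategory of semisimple complex algebras and bimodules has length two.
We show that no double category has length greater than two, and that the conjecture holds over a given category of tight arrows precisely when any two factorisations of an arrow are comparable.
We also solve the existence problem for which length was introduced.
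A category and a bicategory with the same objects are the tight and loose parts of a double category if and only if isomorphic objects have isomorphic monoids of scalars, and in that case the double category may be chosen to have length one.
\end{abstract}

\section*{Introduction}

A double category has two kinds of arrows, which we call tight and loose.
The tight arrows form a category, and the loose arrows form a bicategory with the same objects.
Orendain calls such a pair a \emph{decorated bicategory}, and posed the \emph{internalization problem} of finding double categories with a prescribed decorated bicategory \cite{Orendain2019a, Orendain2019b}.
One motivation comes from von Neumann algebras, whose homomorphisms and bimodules are readily available, but for which Bartels, Douglas, and Henriques obtained a double category only after imposing finiteness conditions \cite{BDH2014}.

Any solution of the internalization problem must contain the $2$-cells of the bicategory, a unit cell for each tight arrow, and all composites of these.
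Alternately closing under vertical and horizontal composition filters these composites, and the stage at which the filtration stops is the \emph{length} of the double category \cite{Orendain2019a}.
At length one, every generated cell is a single vertical stack of generators.
This is the case in which the generated cells have been described explicitly \cite{Orendain2019d, OrendainMaldonado2023}.

We show that both length and internalization are controlled by the \emph{scalars} of a double category, that is, by the globular endomorphisms of its loose identities, together with the way that scalars are whiskered by tight arrows.

\subsection*{The length conjecture}

Most double categories met in practice are \emph{framed bicategories} in the sense of Shulman \cite{Shulman2008}.
It has been conjectured that all framed bicategories have length one \cite{Orendain2024}.
Orendain proved this when all unit cells are cartesian, and when all unit cells are opcartesian; as far as we know, the conjecture has otherwise remained open.

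We show that the conjecture fails for familiar examples.
The framed bicategory of finite-dimensional semisimple complex algebras, homomorphisms, and bimodules has length two, as do its analogues for $C^{*}$-algebras and von Neumann algebras (Theorem~\ref{theorem:counterexample}).
The obstruction is already visible on the inclusion $\CC \rightarrow M_{2}(\CC)$, where a vertical stack of generators is always a diagonalisable matrix, while a horizontal composite of two stacks may be nonzero and nilpotent.

We then determine exactly how far the conjecture is from the truth.
Every double category has length at most two (Theorem~\ref{theorem:length-two}), and being framed places no constraint on length (Proposition~\ref{proposition:framed-realisation}).
Given a category $\K$, the framed bicategories with tight category $\K$ all have length one if and only if, for every commutative square in $\K$, there is a diagonal in at least one of the two directions shown below which makes both triangles commute (Theorem~\ref{theorem:classification}).
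\begin{equation*}
    \begin{tikzcd}[sep = large]
        a \arrow[r, "g'"] \arrow[d, "g"']
        & c' \arrow[d, "h'"] \arrow[ld, dashed, shift left = 1.5]
        \\
        c \arrow[r, "h"'] \arrow[ru, dashed, shift left = 1.5]
        & b
    \end{tikzcd}
\end{equation*}
The upper bound of two conflicts with a statement in the literature that arbitrarily large lengths occur; we discuss this in Remark~\ref{remark:literature}.

\subsection*{The internalization problem}

Earlier work gives sufficient conditions for a decorated bicategory to admit an internalization.
Orendain constructed a free double category on a decorated bicategory, which is an internalization provided that it creates no new globular cells \cite{Orendain2019b, Orendain2019c}.
Orendain and Maldonado constructed internalizations from a \emph{$\pi_{2}$-indexing}, which is an action of the whole tight category on the monoids of scalars \cite{OrendainMaldonado2023}, extending the construction in \cite{Orendain2019d}.

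We give a necessary and sufficient condition.
An internalization exists if and only if objects that are isomorphic in the tight category have isomorphic monoids of scalars, and there is then an internalization of length one (Theorem~\ref{theorem:internalization}).
The main difficulty comes from sections and retractions, since two non-globular cells over such arrows compose to a globular cell, which has to be one of the $2$-cells that we started with.

Our double categories are obtained by gluing, and their non-globular cells are formal words with three letters.
When all scalars are trivial, the category of cells is the pushout of a fully faithful functor from a discrete category along an identity-on-objects functor, and we use Clarke's description of that pushout by two sorts of morphisms \cite[Section~3.3]{Clarke2024}.
In general, the three letters must be balanced over the scalars, as they are in \cite{OrendainMaldonado2023}.
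We allow the middle letter to range over a monoid that depends on the tight arrow, and we construct such monoids without any action of the tight category on the scalars.

\subsection*{Outline}
Section~\ref{sec:background} fixes our conventions and recalls the definitions of length and internalization.
Section~\ref{sec:systems} introduces monoid systems, which record the whiskering of scalars.
Section~\ref{sec:length} gives a normal form for generated cells and deduces the bound on length.
Section~\ref{sec:framed} disproves the length conjecture and characterises the tight categories over which it holds.
Section~\ref{sec:internalization} solves the internalization problem, and Section~\ref{sec:future-work} lists some remaining questions.

\subsection*{Notation}
Tight arrows are drawn vertically and loose arrows horizontally.
Vertical composition of cells is written $\circ$, in applicative order, and horizontal composition is written $\odot$, in diagrammatic order.
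Algebras and their homomorphisms are unital.
Any given category is taken to be small, by passing to a larger universe if necessary.

\section{Double categories, length, and internalization}
\label{sec:background}

In this section, we set up the language in which the two problems are stated.
Our references are Grandis and Par\'e \cite{GrandisPare1999} and Shulman \cite{Shulman2008} for double categories, and Orendain \cite{Orendain2019a} for length.

\subsection{Double categories and framed bicategories}

A \emph{double category} $\DD$ consists of a category $\D_{0}$ of objects and \emph{tight arrows}, a category $\D_{1}$ of \emph{loose arrows} and \emph{cells}, and functors
\[
    L, R \colon \D_{1} \rightarrow \D_{0}
    \qquad \qquad
    U \colon \D_{0} \rightarrow \D_{1}
    \qquad \qquad
    \odot \colon \D_{1} \times_{\D_{0}} \D_{1} \rightarrow \D_{1}
\]
satisfying the source and target laws of an internal category.
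The functor $\odot$ is associative and unital up to natural isomorphisms $\mathfrak{a}$, $\mathfrak{l}$, and $\mathfrak{r}$, which are sent to identities by $L$ and $R$, and which satisfy the pentagon and triangle axioms.

The \emph{sides} of a cell $\varphi$ are the tight arrows $L\varphi$ and $R\varphi$.
A cell is \emph{globular} if both sides are identities, and lies \emph{over} $f$ if both sides are equal to $f$.
The cell $U_{f} \colon U_{a} \Rightarrow U_{b}$ over a tight arrow $f \colon a \rightarrow b$ is called a \emph{unit cell}.
The objects, loose arrows, and globular cells form the \emph{loose bicategory} of $\DD$.

In any bicategory, the two unitors agree on $U_{a}$, and we denote their common value by $\mu_{a} \colon U_{a} \odot U_{a} \Rightarrow U_{a}$.
The pair $(U_{a}, \mu_{a})$ is a monoid, and $(U_{a}, \mu_{a}^{-1})$ is a comonoid, in the monoidal category of loose arrows $a \pto a$.
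A \emph{scalar} at $a$ is a globular cell $U_{a} \Rightarrow U_{a}$.
By the Eckmann--Hilton argument, the scalars at $a$ form a commutative monoid $Z(a)$ under composition, and
\begin{equation}
\label{equation:eckmann-hilton}
    \mu_{a} \circ (z \odot z') = z \circ z' \circ \mu_{a}
    \qquad \text{for all } z, z' \in Z(a).
\end{equation}

A double category is a \emph{framed bicategory} if $(L, R) \colon \D_{1} \rightarrow \D_{0} \times \D_{0}$ is a Grothendieck fibration \cite[Section~4]{Shulman2008}.
We use two standard examples \cite[Sections~4 and~11]{Shulman2008}.
The first is $\MOD$, consisting of complex algebras, homomorphisms, bimodules, and equivariant linear maps.
The second is $\PROF(\E)$, consisting of the categories, functors, profunctors, and equivariant maps internal to a presheaf category $\E$.

\begin{construction}
\label{construction:restriction}
Given a double category $\DD$ and a functor $P \colon \K \rightarrow \D_{0}$, let $P^{*}\DD$ be the double category with tight category $\K$ obtained by pulling back $(L, R)$ along $P \times P$.
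Its loose arrows $a \pto b$ are the loose arrows $Pa \pto Pb$ of $\DD$, and its cells with sides $f$ and $g$ are the cells of $\DD$ with sides $Pf$ and $Pg$.
Since fibrations are stable under pullback, $P^{*}\DD$ is a framed bicategory whenever $\DD$ is.
\end{construction}

\subsection{Length and internalization}

We now recall the filtration that defines length.

\begin{definition}
\label{definition:length}
Let $V_{1}$ be the subcategory of $\D_{1}$ generated by the globular cells and the unit cells.
For $n \geq 1$, let $V_{n+1}$ be the subcategory of $\D_{1}$ generated by the horizontal composites of one or more cells of $V_{n}$.
A cell is \emph{generated} if it belongs to $V_{\infty} = \bigcup_{n} V_{n}$, and $\DD$ is \emph{globularly generated} if $V_{\infty} = \D_{1}$.
The \emph{length} of $\DD$ is the least $n \in \{1, 2, \ldots, \infty\}$ such that $V_{n} = V_{\infty}$.
\end{definition}

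\begin{definition}
A \emph{decorated bicategory} $(\K, \B)$ consists of a category $\K$ and a bicategory $\B$ with the same objects.
An \emph{internalization} of $(\K, \B)$ is a double category whose tight category is $\K$ and whose loose bicategory is $\B$.
\end{definition}

\section{Monoid systems}
\label{sec:systems}

In this section, we isolate the part of a double category that determines its length.
It consists of the cells between loose identities whose two sides agree.

\subsection{The monoid system of a double category}

\begin{definition}
A \emph{monoid system} $E$ on a category $\K$ consists of a monoid $E(f)$, with unit $1_{f}$, for each arrow $f$, together with a monoid homomorphism
\[
    \ast \colon E(g) \times E(f) \longrightarrow E(gf)
\]
for each composable pair.
The operation $\ast$ is required to be associative, and the unit of each monoid $E(1_{a})$ is required to be an identity for $\ast$.
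\end{definition}

Equivalently, a monoid system is a $2$-category with underlying category $\K$ in which every $2$-cell is an endomorphism.
We write the product in $E(f)$ by juxtaposition, and abbreviate $1_{g} \ast \theta$ to $g\theta$ and $\theta' \ast 1_{f}$ to $\theta' f$.
Since $\ast$ is a homomorphism, we have
\begin{equation}
\label{equation:interchange}
    \theta' \ast \theta = (\theta' f)(g\theta) = (g\theta)(\theta' f)
    \qquad \text{for all } \theta \in E(f) \text{ and } \theta' \in E(g).
\end{equation}
In particular, $E(1_{a})$ is commutative and its product agrees with $\ast$.
We call its elements the \emph{scalars} of $E$ at $a$.

\begin{construction}
\label{construction:system}
Each double category $\DD$ determines a monoid system $E_{\DD}$ on $\D_{0}$.
Given $f \colon a \rightarrow b$, let $E_{\DD}(f)$ be the set of cells $U_{a} \Rightarrow U_{b}$ over $f$, with product
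\[
    \theta\theta' = \mu_{b} \circ (\theta \odot \theta') \circ \mu_{a}^{-1}
\]
and unit $U_{f}$.
The monoid axioms follow from the naturality of $\mathfrak{a}$, $\mathfrak{l}$, and $\mathfrak{r}$.
The operation $\ast$ is vertical composition, which is a homomorphism because $\odot$ and $U$ are functors.
By \eqref{equation:eckmann-hilton}, we have $E_{\DD}(1_{a}) = Z(a)$ as monoids.
\end{construction}

In the setting of Construction~\ref{construction:restriction}, we have $E_{P^{*}\DD}(f) = E_{\DD}(Pf)$.

\subsection{Whiskered scalars and stacks}

Fix a monoid system $E$ on $\K$ and an arrow $f \colon a \rightarrow b$.
A \emph{factorisation} of $f$ is a pair $p = (g \colon a \rightarrow c, \, h \colon c \rightarrow b)$ such that $hg = f$.
We write $(g, h) \leq (g', h')$ if there is an arrow $k$ such that $kg = g'$ and $h'k = h$.
This is a preorder on the factorisations of $f$, and we say that $p$ and $p'$ are \emph{comparable} if $p \leq p'$ or $p' \leq p$.

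\begin{definition}
A \emph{whiskered scalar} at the factorisation $(g, h)$ is an element $hzg \in E(f)$, where $z \in E(1_{c})$.
Let $S(f)$ denote the submonoid of $E(f)$ generated by the whiskered scalars.
A \emph{stack} is an element of $E(f)$ of the form
\begin{equation}
\label{equation:stack}
    z_{n} \ast 1_{f_{n}} \ast z_{n-1} \ast \cdots \ast z_{1} \ast 1_{f_{1}} \ast z_{0}
\end{equation}
where $f = f_{n} \cdots f_{1}$ and each $z_{i}$ is a scalar.
Let $C(f)$ denote the set of stacks.
\end{definition}

Stacks are closed under $\ast$ by definition.
Whiskering by an arrow is a homomorphism that preserves whiskered scalars, so the monoids $S(f)$ are also closed under $\ast$ by \eqref{equation:interchange}.

\begin{lemma}
\label{lemma:stacks}
Whiskered scalars at comparable factorisations commute.
An element of $E(f)$ is a stack if and only if it is a product of whiskered scalars at pairwise comparable factorisations.
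In particular, $C(f) \subseteq S(f)$.
\end{lemma}
\begin{proof}
For fixed $f_{1}, \ldots, f_{n}$, the expression \eqref{equation:stack} is a homomorphism in the tuple $(z_{0}, \ldots, z_{n})$.
It is therefore equal to the product, in any order, of the whiskered scalars obtained by placing $z_{i}$ at the factorisation $p_{i} = (f_{i} \cdots f_{1}, \, f_{n} \cdots f_{i+1})$.
We have $p_{0} \leq \cdots \leq p_{n}$, so each stack is a product of the stated kind.

Conversely, consider whiskered scalars $h_{i}z_{i}g_{i}$ at pairwise comparable factorisations, for $1 \leq i \leq m$.
The empty product $1_{f}$ is a stack, so assume that $m \geq 1$.
After renumbering, there are arrows $k_{i}$ such that $k_{i}g_{i} = g_{i+1}$ and $h_{i+1}k_{i} = h_{i}$.
By the previous paragraph, the stack
\[
    1_{h_{m}} \ast z_{m} \ast 1_{k_{m-1}} \ast \cdots \ast 1_{k_{1}} \ast z_{1} \ast 1_{g_{1}}
\]
is equal to the product of the given whiskered scalars in any order.
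Taking $m = 2$ proves the first statement.
\end{proof}

\section{Every double category has length at most two}
\label{sec:length}

In this section, we describe the generated cells of a double category $\DD$ in terms of its monoid system.
Throughout, $S(f)$ and $C(f)$ refer to $E_{\DD}$.

Given a family of subsets $X(f) \subseteq E_{\DD}(f)$, we say that a cell has \emph{type $X$} if it is globular, or if it can be written as a vertical composite
\begin{equation}
\label{equation:normal-form}
    \begin{tikzcd}
        M \arrow[r, Rightarrow, "\alpha"]
        & U_{a} \arrow[r, Rightarrow, "\theta"]
        & U_{b} \arrow[r, Rightarrow, "\beta"]
        & N
    \end{tikzcd}
\end{equation}
in which $\alpha$ and $\beta$ are globular, and $\theta \in X(f)$ for some $f \colon a \rightarrow b$.

\begin{proposition}
\label{proposition:normal-form}
The cells of $V_{1}$ are the cells of type $C$.
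The cells of $V_{\infty}$ are the cells of type $S$, and all of them belong to $V_{2}$.
Moreover, for each tight arrow $f$ we have
\[
    V_{1} \cap E_{\DD}(f) = C(f)
    \qquad \text{and} \qquad
    V_{\infty} \cap E_{\DD}(f) = S(f).
\]
\end{proposition}
\begin{proof}
Cells of type $C$ clearly belong to $V_{1}$.
Conversely, take a vertical composite of globular cells and unit cells.
If no unit cell occurs, then the composite is globular.
Otherwise, compose each run of adjacent globular cells.
A globular cell lying between two unit cells is a scalar, so the composite has the form \eqref{equation:normal-form} with $\theta$ a stack.

Next we show that the cells of type $S$ are closed under both compositions.
Composing vertically with a globular cell only changes $\alpha$ or $\beta$.
The vertical composite of two cells of the form \eqref{equation:normal-form} is
\[
    (\beta' \circ \theta' \circ \alpha') \circ (\beta \circ \theta \circ \alpha)
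    = \beta' \circ \big(\theta' \ast (\alpha' \circ \beta) \ast \theta \big) \circ \alpha ,
\]
and this has type $S$ because $\alpha' \circ \beta$ is a scalar.

Now consider two horizontally composable cells of type $S$, and let $f$ be their common side.
If $f$ is an identity, then both cells are globular, and so is their composite.
If not, then both have the form \eqref{equation:normal-form} over $f$, and the functoriality of $\odot$ gives
\[
    (\beta \circ \theta \circ \alpha) \odot (\beta' \circ \theta' \circ \alpha')
    = \big((\beta \odot \beta') \circ \mu_{b}^{-1}\big) \circ (\theta\theta') \circ \big(\mu_{a} \circ (\alpha \odot \alpha')\big),
\]
which again has type $S$.
Since the globular cells and unit cells have type $S$, so does every generated cell.

Conversely, each $\theta \in S(f)$ is a product $\theta_{1} \cdots \theta_{m}$ of whiskered scalars with $m \geq 1$, and each $\theta_{i}$ belongs to $V_{1}$.
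This product is a horizontal composite of the cells $\theta_{i}$, composed above and below with globular isomorphisms.
Hence $\theta$ belongs to $V_{2}$, and so does every cell of type $S$.

Finally, let $X$ be either $C$ or $S$, and suppose that a cell in $E_{\DD}(f)$ has type $X$.
If it is globular, then it is a scalar, and belongs to $X(f)$.
Otherwise, the cells $\alpha$ and $\beta$ in \eqref{equation:normal-form} are scalars, and the cell belongs to $X(f)$ because $X$ is closed under $\ast$.
\end{proof}

\begin{theorem}
\label{theorem:length-two}
Every double category has length at most two.
It has length one if and only if $C(f) = S(f)$ for every tight arrow $f$.
\end{theorem}
\begin{proof}
Both statements follow directly from Proposition~\ref{proposition:normal-form}.
\end{proof}

Thus the length of a double category depends only on its monoid system.

\begin{example}
Suppose that $U_{f}$ is cartesian with respect to $(L, R)$.
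Then every $\theta \in E_{\DD}(f)$ factors as $U_{f} \circ z$ for a scalar $z$, and is therefore a stack.
The dual argument applies if $U_{f}$ is opcartesian.
Theorem~\ref{theorem:length-two} thereby recovers the cases of the length conjecture proved in \cite{Orendain2024}.
\end{example}

\begin{remark}
\label{remark:literature}
Double categories of arbitrarily large and of infinite length are said to be constructed in \cite{Orendain2019b}; see also \cite{Orendain2019c} and \cite[Section~2.4]{OrendainMaldonado2023}.
By Theorem~\ref{theorem:length-two}, this cannot hold for the filtration of Definition~\ref{definition:length}.
We have not traced the discrepancy to a particular step in those examples.
The filtration collapses because \eqref{equation:interchange} turns a vertical composite into a horizontal composite of whiskered cells.
The number of horizontal factors that are needed is nevertheless unbounded, as Example~\ref{example:width} shows.
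\end{remark}

\section{Framed bicategories of length two}
\label{sec:framed}

In this section, we disprove the length conjecture using algebras and bimodules.
We then show that every monoid system comes from a framed bicategory, and use this to find all tight categories over which the conjecture holds.

\subsection{Algebras and bimodules}

We begin by computing the monoid system of $\MOD$.
The loose identity on an algebra $A$ is the bimodule $A$.
A cell $U_{A} \Rightarrow U_{B}$ over $f \colon A \rightarrow B$ is a linear map $\theta \colon A \rightarrow B$ such that $\theta(xyz) = f(x)\,\theta(y)\,f(z)$.
The assignment $\theta \mapsto \theta(1)$ therefore identifies $E_{\MOD}(f)$ with the centraliser of $f(A)$ in $B$, and identifies the product with multiplication in $B$.
The scalars at $A$ are the central elements of $A$, and the whiskered scalar $hzg$ corresponds to the element $h(z)$.

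Given a category $\A$ of algebras with forgetful functor $P$, we write $\MOD(\A)$ for the framed bicategory $P^{*}\MOD$.

\begin{theorem}
\label{theorem:counterexample}
The framed bicategory $\MOD(\A)$ has length two when $\A$ is any of the following categories:
\begin{enumerate}[(i)]
    \item finite-dimensional semisimple complex algebras and homomorphisms;
    \item $C^{*}$-algebras, or finite-dimensional $C^{*}$-algebras, and $*$-homomorphisms;
    \item von Neumann algebras and normal $*$-homomorphisms.
\end{enumerate}
In particular, the conjecture that every framed bicategory has length one is false.
\end{theorem}
\begin{proof}
Let $f \colon \CC \rightarrow M_{2}(\CC)$ be the unique homomorphism, so that the monoid of cells over $f$ is $M_{2}(\CC)$.
We first show that every stack over $f$ is diagonalisable.

A whiskered scalar over $f$ is a matrix $h(z)$, where $h \colon A \rightarrow M_{2}(\CC)$ is an arrow of $\A$ and $z$ is central in $A$.
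In case (i), the centre of $A$ is a product of copies of $\CC$.
Hence $z$, and therefore $h(z)$, is annihilated by a polynomial without repeated roots.
In cases (ii) and (iii), the element $z$ commutes with $z^{*}$, so $h(z)$ is a normal matrix.
In every case, $h(z)$ is diagonalisable.
By Lemma~\ref{lemma:stacks}, a stack is a product of commuting diagonalisable matrices, and is thus diagonalisable.

Now consider the $*$-homomorphisms $h_{1}, h_{2} \colon \CC^{2} \rightarrow M_{2}(\CC)$ given by
\[
    h_{1}(s, t) = \begin{pmatrix} s & 0 \\ 0 & t \end{pmatrix}
    \qquad \qquad
    h_{2}(s, t) = \frac{1}{2}\begin{pmatrix} s + t & s - t \\ s - t & s + t \end{pmatrix} .
\]
Both are arrows of $\A$, and $f$ factors through each of them.
The matrix
\[
    h_{1}(1, 0) \, h_{2}(1, -1)
    = \begin{pmatrix} 1 & 0 \\ 0 & 0 \end{pmatrix}\begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}
    = \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix}
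\]
is a product of two whiskered scalars, and it is not diagonalisable.
Therefore $C(f) \neq S(f)$, and the length is two by Theorem~\ref{theorem:length-two}.
\end{proof}

\begin{remark}
The bimodules in $\MOD(\A)$ are algebraic, but only the loose identities enter the proof.
For instance, the same conclusion holds in case (i) if we keep only the finite-dimensional bimodules.
The choice of algebras does matter, as $\MOD$ itself has length one.
Indeed, an element $x$ of the centraliser of $f(A)$ is central in the subalgebra generated by $f(A)$ and $x$, and is thus a single whiskered scalar.
\end{remark}

\subsection{Realising a monoid system}

The next result shows that no condition on monoid systems can be deduced from being framed.

\begin{proposition}
\label{proposition:framed-realisation}
For every monoid system $E$ on a category $\K$, there is a framed bicategory $\DD$ with tight category $\K$ such that $E_{\DD} \cong E$.
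\end{proposition}
\begin{proof}
Let $\E = [\K^{\op}, \Set]$.
For each object $a$, we define a category $Ya$ internal to $\E$.
Its presheaf of objects is $\K(-, a)$, and its presheaf of morphisms is
\[
    (Ya)_{1}(x) = \sum_{u \colon x \rightarrow a} E(u) ,
\]
on which an arrow $k \colon x' \rightarrow x$ acts by $\kappa \mapsto \kappa k$.
An element of $E(u)$ has source and target $u$, and composition is the product in $E(u)$.
These operations are natural in $x$, since whiskering is a homomorphism.
An arrow $f \colon a \rightarrow b$ induces an internal functor $Yf$ given by $u \mapsto fu$ and $\kappa \mapsto f\kappa$.
This makes $Y$ a functor from $\K$ to the tight category of $\PROF(\E)$, and we let $\DD = Y^{*}\PROF(\E)$.

An element of $E_{\DD}(f)$ is a morphism of presheaves $\varphi \colon (Ya)_{1} \rightarrow (Yb)_{1}$ that sends each $E(u)$ into $E(fu)$ and satisfies
\[
    \varphi(\kappa \kappa' \kappa'') = (f\kappa) \, \varphi(\kappa') \, (f\kappa'') .
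\]
Let $\theta \in E(f)$ be the value of $\varphi$ at the unit of $E(1_{a})$.
Naturality gives $\varphi(1_{u}) = \theta u$, and hence $\varphi(\kappa) = (f\kappa)(\theta u) = \theta \ast \kappa$ for all $\kappa \in E(u)$.
Conversely, for any $\theta \in E(f)$, the map $\kappa \mapsto \theta \ast \kappa$ is natural because $\ast$ is associative, and it satisfies the displayed equation because $\ast$ is a homomorphism.

We therefore have bijections $E_{\DD}(f) \cong E(f)$.
They send vertical composition to $\ast$, by the associativity of $\ast$.
They also preserve products, since the product of cells $\varphi$ and $\varphi'$ sends $1_{u}$ to $\varphi(1_{u}) \, \varphi'(1_{u})$.
\end{proof}

\subsection{Tight categories over which the conjecture holds}

The following monoid system records exactly which factorisations are used by a cell.

\begin{construction}
\label{construction:subsets}
Given a category $\K$, let $F(f)$ be the monoid of finite sets of factorisations of $f$ under union.
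For $\theta \in F(f)$ and $\theta' \in F(g)$, define
\[
    \theta' \ast \theta = \{ (u, gv) \mid (u, v) \in \theta \} \cup \{ (uf, v) \mid (u, v) \in \theta' \} .
\]
This operation preserves unions, is associative, and has the empty sets in the monoids $F(1_{a})$ as identities.
Thus $F$ is a monoid system on $\K$.
\end{construction}

\begin{lemma}
\label{lemma:subsets}
In the monoid system $F$, we have $S(f) = F(f)$, and the stacks are the finite sets of pairwise comparable factorisations.
\end{lemma}
\begin{proof}
The singleton $\{(g, h)\}$ is obtained by whiskering the scalar $\{(1_{c}, 1_{c})\}$ at $(g, h)$.
Hence $S(f) = F(f)$, and by Lemma~\ref{lemma:stacks} every finite set of pairwise comparable factorisations is a stack.

Conversely, a scalar at $c$ is a set of pairs $(s, r)$ with $rs = 1_{c}$.
Each member of a whiskered scalar at $(g, h)$ thus has the form $(sg, hr)$, and the arrows $s$ and $r$ show that $(g, h) \leq (sg, hr) \leq (g, h)$.
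By Lemma~\ref{lemma:stacks}, the members of a stack are therefore pairwise comparable.
\end{proof}

\begin{theorem}
\label{theorem:classification}
For a category $\K$, the following conditions are equivalent:
\begin{enumerate}[(i)]
    \item every double category with tight category $\K$ has length one;
    \item every framed bicategory with tight category $\K$ has length one;
    \item any two factorisations of the same arrow of $\K$ are comparable.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (i) clearly implies (ii).
If (iii) holds, then $C(f) = S(f)$ in every monoid system on $\K$ by Lemma~\ref{lemma:stacks}, and (i) follows from Theorem~\ref{theorem:length-two}.

Suppose that (iii) fails, and let $p$ and $p'$ be incomparable factorisations of $f$.
By Proposition~\ref{proposition:framed-realisation}, there is a framed bicategory with tight category $\K$ whose monoid system is $F$.
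By Lemma~\ref{lemma:subsets}, the element $\{p, p'\}$ belongs to $S(f)$ but not to $C(f)$.
This framed bicategory has length two, so (ii) fails.
\end{proof}

Condition (iii) also appears in Johnstone's work on discrete Conduch\'e fibrations \cite{Johnstone1999}.
It holds for groupoids and for free categories, and it holds for a poset precisely when every interval is a chain.

\begin{example}
\label{example:width}
Let $\K$ be the poset with a least element, a greatest element, and $n$ pairwise incomparable elements between them.
The arrow from the least to the greatest element has $n$ pairwise incomparable factorisations.
In a framed bicategory realising $F$, the set of these factorisations is a generated cell which is a product of $n$ stacks, but not of fewer.
\end{example}

\section{The internalization problem}
\label{sec:internalization}

In this section, we determine which decorated bicategories admit an internalization.
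The argument has two steps.
We first glue a bicategory to any monoid system with the same scalars, and we then construct monoid systems with prescribed scalars.
Throughout, $(\K, \B)$ is a decorated bicategory and $Z(a)$ is the monoid of scalars of $\B$ at $a$.
We refer to the $2$-cells of $\B$ as globular cells.

\subsection{Gluing a bicategory to a monoid system}

Let $E$ be a monoid system on $\K$ such that $E(1_{a}) = Z(a)$ for each object $a$.

\begin{construction}
\label{construction:gluing}
We define the data of a double category $\DD$ whose tight category is $\K$, and whose loose arrows are the $1$-cells of $\B$.
Its cells are of two sorts:
\begin{enumerate}[(G1)]
    \item the globular cells of $\B$;
    \item \label{G2} for each non-identity arrow $f \colon a \rightarrow b$, and loose arrows $M \colon a \pto a$ and $N \colon b \pto b$, the formal cells $\cell{\beta, \theta, \alpha} \colon M \Rightarrow N$ over $f$, where $\alpha \colon M \Rightarrow U_{a}$ and $\beta \colon U_{b} \Rightarrow N$ are globular and $\theta \in E(f)$.
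\end{enumerate}
The cells of sort \ref{G2} are taken modulo the equivalence relation generated by
\begin{equation}
\label{equation:balancing}
    \cell{\beta \circ z', \, \theta, \, z \circ \alpha} = \cell{\beta, \, z' \ast \theta \ast z, \, \alpha}
    \qquad \text{for } z \in Z(a) \text{ and } z' \in Z(b).
\end{equation}
When $f$ is an identity, we use $\cell{\beta, \theta, \alpha}$ to denote the globular cell $\beta \circ \theta \circ \alpha$.
Equation \eqref{equation:balancing} then holds for every $f$.

Globular cells are composed with each other as in $\B$.
The remaining composites are defined by the following formulas, in which $\psi$ and $\psi'$ are globular and the formal cells on the left lie over non-identity arrows.
\begin{align}
    \psi' \circ \cell{\beta, \theta, \alpha} \circ \psi
    &= \cell{\psi' \circ \beta, \; \theta, \; \alpha \circ \psi}
    \label{equation:action}
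    \\
    \cell{\beta', \theta', \alpha'} \circ \cell{\beta, \theta, \alpha}
    &= \cell{\beta', \; \theta' \ast (\alpha' \circ \beta) \ast \theta, \; \alpha}
    \label{equation:vertical}
    \\
    \cell{\beta, \theta, \alpha} \odot \cell{\beta', \theta', \alpha'}
    &= \cell{(\beta \odot \beta') \circ \mu_{b}^{-1}, \; \theta\theta', \; \mu_{a} \circ (\alpha \odot \alpha')}
    \label{equation:horizontal}
\end{align}
The right-hand side of \eqref{equation:vertical} is globular when the two tight arrows compose to an identity.
There are no further horizontal composites to define, since a globular cell and a cell of sort \ref{G2} never share a side.
Finally, we put $U_{f} = \cell{1, 1_{f}, 1}$, and take $\mathfrak{a}$, $\mathfrak{l}$, and $\mathfrak{r}$ from $\B$.
\end{construction}

\begin{proposition}
\label{proposition:gluing}
Construction~\ref{construction:gluing} defines an internalization $\DD$ of $(\K, \B)$ such that $E_{\DD} \cong E$.
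If $E(f) = S(f)$ for all $f$, then $\DD$ is globularly generated.
\end{proposition}
\begin{proof}
We first check that the formulas respect \eqref{equation:balancing}.
This is immediate for \eqref{equation:action}, and for \eqref{equation:vertical} it follows from the associativity of $\ast$.
For \eqref{equation:horizontal}, let $z_{1}, z_{2} \in Z(a)$.
By \eqref{equation:eckmann-hilton}, and since $\ast$ is a homomorphism, we have
\begin{align*}
    \mu_{a} \circ \big((z_{1} \circ \alpha) \odot (z_{2} \circ \alpha')\big)
    &= (z_{1}z_{2}) \circ \mu_{a} \circ (\alpha \odot \alpha'),
    \\
    (\theta \ast z_{1})(\theta' \ast z_{2})
    &= (\theta\theta') \ast (z_{1}z_{2}).
\end{align*}
Scalars at $b$ are treated dually.

Next we claim that all three formulas remain true when some of the tight arrows are identities.
For \eqref{equation:action}, this is associativity in $\B$, and for \eqref{equation:horizontal} it is the interchange law in $\B$ together with \eqref{equation:eckmann-hilton}.
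For \eqref{equation:vertical}, suppose that $\theta'$ lies over an identity.
By \eqref{equation:action} and \eqref{equation:balancing}, the left-hand side is
\[
    \cell{\beta' \circ \theta' \circ \alpha' \circ \beta, \; \theta, \; \alpha}
    = \cell{\beta', \; \theta' \ast (\alpha' \circ \beta) \ast \theta, \; \alpha} ,
\]
as required.
The case in which $\theta$ lies over an identity is dual.
We may therefore use the formulas without distinguishing cases.

\emph{Vertical composition.}
The identities of $\B$ are identities by \eqref{equation:action}.
Consider three composable cells, not all globular.
By \eqref{equation:action} and \eqref{equation:vertical}, both bracketings give the same formal cell.
Its outer letters are the composites of the globular cells before the first, and after the last, element of $E$.
Its middle letter is the $\ast$-composite of the elements of $E$ and the scalars between them.
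Thus the cells form a category, and $U$ is a functor by \eqref{equation:vertical}.

\emph{Interchange.}
In a $2 \times 2$ grid of cells, each row consists either of two globular cells or of two formal cells over the same arrow.
If both rows are globular, then interchange holds in $\B$.
If exactly one row is globular, then it follows from \eqref{equation:action}, \eqref{equation:horizontal}, and interchange in $\B$.
Otherwise, let the rows be $\cell{\beta_{i}, \theta_{i}, \alpha_{i}}$ and $\cell{\beta_{i}', \theta_{i}', \alpha_{i}'}$ for $i = 1, 2$, and put $z = \alpha_{2} \circ \beta_{1}$ and $z' = \alpha_{2}' \circ \beta_{1}'$, which are scalars at the middle object $b$.
The two ways of composing the grid have the same outer letters, and their middle letters are
\[
    (\theta_{2} \ast z \ast \theta_{1})(\theta_{2}' \ast z' \ast \theta_{1}')
    \qquad \text{and} \qquad
    (\theta_{2}\theta_{2}') \ast \big(\mu_{b} \circ (z \odot z') \circ \mu_{b}^{-1}\big) \ast (\theta_{1}\theta_{1}') .
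\]
These agree by \eqref{equation:eckmann-hilton}, since $\ast$ is a homomorphism.

\emph{Coherence.}
The pentagon and triangle axioms hold in $\B$, so it remains to prove that $\mathfrak{a}$, $\mathfrak{l}$, and $\mathfrak{r}$ are natural with respect to formal cells.
Write $\alpha \cdot \alpha' = \mu_{a} \circ (\alpha \odot \alpha')$ and $\beta \cdot \beta' = (\beta \odot \beta') \circ \mu_{b}^{-1}$.
Since $U_{a}$ is a monoid and $U_{b}$ is a comonoid, we have
\[
    (\alpha \cdot \alpha') \cdot \alpha'' = \big(\alpha \cdot (\alpha' \cdot \alpha'')\big) \circ \mathfrak{a}
    \qquad \qquad
    \mathfrak{a} \circ \big((\beta \cdot \beta') \cdot \beta''\big) = \beta \cdot (\beta' \cdot \beta'') .
\]
Together with associativity in $E(f)$, these equations give the naturality of $\mathfrak{a}$.
The naturality of $\mathfrak{l}$ in $\B$ gives
\[
    \mathfrak{l}_{N} \circ \big(U_{f} \odot \cell{\beta, \theta, \alpha}\big)
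    = \cell{\mathfrak{l}_{N} \circ (1 \cdot \beta), \; \theta, \; 1 \cdot \alpha}
    = \cell{\beta, \; \theta, \; \alpha \circ \mathfrak{l}_{M}}
    = \cell{\beta, \theta, \alpha} \circ \mathfrak{l}_{M} ,
\]
and the argument for $\mathfrak{r}$ is the same.

Thus $\DD$ is a double category, and its loose bicategory is $\B$ by construction.
By \eqref{equation:balancing}, the map $\theta \mapsto \cell{1, \theta, 1}$ is a bijection $E(f) \rightarrow E_{\DD}(f)$, with inverse $\cell{\beta, \theta, \alpha} \mapsto \beta \ast \theta \ast \alpha$.
It preserves $\ast$ by \eqref{equation:vertical}, and products by \eqref{equation:horizontal}.
Since $\cell{\beta, \theta, \alpha} = \beta \circ \cell{1, \theta, 1} \circ \alpha$, the last statement follows from Proposition~\ref{proposition:normal-form}.
\end{proof}

\subsection{Monoid systems with prescribed scalars}

A \emph{retraction pair} $(s, r) \colon a \rightarrow c$ in $\K$ consists of arrows $s \colon a \rightarrow c$ and $r \colon c \rightarrow a$ such that $rs = 1_{a}$.
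Retraction pairs compose by $(s', r') \circ (s, r) = (s's, rr')$.

\begin{definition}
A \emph{restriction rule} assigns to each retraction pair $(s, r) \colon a \rightarrow c$ a homomorphism $\rho_{s, r} \colon Z(c) \rightarrow Z(a)$, such that $\rho_{1, 1}$ is the identity and $\rho_{s's, \, rr'} = \rho_{s, r} \circ \rho_{s', r'}$.
\end{definition}

Every monoid system with scalars $Z$ has a restriction rule, given by $\rho_{s, r}(z) = rzs$.
We now show that there is no further constraint.

\begin{proposition}
\label{proposition:prescribed-scalars}
For every restriction rule $\rho$, there is a monoid system $E^{\rho}$ on $\K$ with scalars $Z$ and restriction rule $\rho$, such that $E^{\rho}(f) = S(f)$ for all $f$.
\end{proposition}
\begin{proof}
Given $f \colon a \rightarrow b$, a \emph{test} for $f$ is a pair of arrows $u \colon x \rightarrow a$ and $v \colon b \rightarrow x$ such that $vfu = 1_{x}$.
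Define a commutative monoid by taking a product over all tests:
\[
    T(f) = \prod_{(u, v)} Z(x) .
\]
If $(u, v)$ is a test for $gf$, then $(u, vg)$ is a test for $f$ and $(fu, v)$ is a test for $g$.
For $\theta \in T(f)$ and $\theta' \in T(g)$, we may therefore define
\[
    (\theta' \ast \theta)(u, v) = \theta'(fu, v) \; \theta(u, vg) .
\]
This is a homomorphism, since each $Z(x)$ is commutative, and the unit of $T(1_{a})$ is an identity for it.
Both bracketings of $\theta'' \ast \theta' \ast \theta \in T(hgf)$ have value $\theta''(gfu, v) \, \theta'(fu, vh) \, \theta(u, vhg)$ at $(u, v)$.
Thus $T$ is a monoid system.

The tests for $1_{c}$ are the retraction pairs with codomain $c$.
For $z \in Z(c)$, define $\hat{z} \in T(1_{c})$ by $\hat{z}(u, v) = \rho_{u, v}(z)$.
The map $z \mapsto \hat{z}$ is a homomorphism, and it is injective because $\hat{z}(1, 1) = z$.
Whiskering at a factorisation $(g, h)$ of $f$ gives
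\begin{equation}
\label{equation:whiskered-test}
    (h\hat{z}g)(u, v) = \rho_{gu, \, vh}(z) .
\end{equation}
Let $E^{\rho}(f)$ be the submonoid of $T(f)$ generated by all elements of this form.
By \eqref{equation:interchange}, these submonoids are closed under $\ast$, and so they form a monoid system.

It remains to identify its scalars.
A factorisation of $1_{a}$ is a retraction pair $(s, r)$, and by \eqref{equation:whiskered-test} we have
\[
    (r\hat{z}s)(u, v) = \rho_{su, \, vr}(z) = \rho_{u, v}\big(\rho_{s, r}(z)\big) .
\]
Hence $r\hat{z}s = \hat{y}$, where $y = \rho_{s, r}(z)$.
It follows that $E^{\rho}(1_{a})$ is exactly the image of $Z(a)$, and that the induced restriction rule is $\rho$.
Each $E^{\rho}(f)$ is generated by whiskered scalars by definition.
\end{proof}

\subsection{The existence theorem}

We can now state our solution of the internalization problem.

\begin{theorem}
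\label{theorem:internalization}
For a decorated bicategory $(\K, \B)$, the following conditions are equivalent:
\begin{enumerate}[(i)]
    \item $(\K, \B)$ admits an internalization;
    \item $(\K, \B)$ admits a globularly generated internalization of length one;
    \item the monoids $Z(a)$ and $Z(c)$ are isomorphic whenever $a$ and $c$ are isomorphic in $\K$.
\end{enumerate}
Moreover, every restriction rule is induced by some globularly generated internalization.
\end{theorem}
\begin{proof}
The final statement follows from Propositions~\ref{proposition:gluing} and~\ref{proposition:prescribed-scalars}.
Condition (ii) clearly implies (i).
Given an internalization and an isomorphism $s \colon a \rightarrow c$, the homomorphisms $\rho_{s, s^{-1}}$ and $\rho_{s^{-1}, s}$ of its restriction rule are mutually inverse, so (i) implies (iii).

Assume (iii).
For each object $a$, choose an isomorphism $\iota_{a}$ from $Z(a)$ to a monoid that depends only on the isomorphism class of $a$.
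For a retraction pair $(s, r) \colon a \rightarrow c$, define
\[
    \rho_{s, r}(z) =
    \begin{cases}
        \iota_{a}^{-1}\iota_{c}(z) & \text{if $s$ is invertible,} \\
        1 & \text{otherwise.}
    \end{cases}
\]
A composite $s's$ of split monomorphisms is invertible only if both factors are.
Indeed, if $s's$ is invertible, then $s'$ is also a split epimorphism, so $s'$ is invertible, and hence so is $s$.
It follows that $\rho$ is a restriction rule.
By Propositions~\ref{proposition:gluing} and~\ref{proposition:prescribed-scalars}, there is a globularly generated internalization with monoid system $E^{\rho}$.

We show that it has length one.
Suppose that a whiskered scalar $h\hat{z}g$ is different from $1_{f}$.
By \eqref{equation:whiskered-test}, there is a test $(u, v)$ such that $gu$ is invertible, and then $vh$ is its inverse.
Thus $g$ is a split epimorphism and $h$ is a split monomorphism.
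Any two factorisations $(g, h)$ and $(g', h')$ of $f$ of this kind are comparable.
To see this, let $\sigma$ be a section of $g$ and put $k = g'\sigma$.
Then $h'k = hg\sigma = h$, and $h'kg = hg = h'g'$, so that $kg = g'$.
Every element of $S(f)$ is therefore a product of whiskered scalars at pairwise comparable factorisations.
By Lemma~\ref{lemma:stacks} and Theorem~\ref{theorem:length-two}, the length is one, and (ii) holds.
\end{proof}

\begin{example}
Let $\K$ be the category of all von Neumann algebras and normal $*$-homomorphisms, and let $\B$ be the bicategory of Hilbert bimodules and bounded intertwiners under Connes fusion \cite{BDH2014}.
The scalars at $A$ are the elements of the centre of $A$, so condition (iii) holds.
Hence $(\K, \B)$ has an internalization of length one, with no restriction on the centres of the algebras or the indices of the homomorphisms.
Its non-globular cells are formal, and we do not claim that they are represented by bounded operators.
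\end{example}

\section{Directions for future work}
\label{sec:future-work}

\subsection*{Framed internalizations}
The double categories of Construction~\ref{construction:gluing} have no non-globular cells with distinct sides, so they are rarely framed.
In a framed bicategory, every tight arrow determines an adjunction in the loose bicategory, which is a much stronger constraint than condition (iii) of Theorem~\ref{theorem:internalization}.
It would be useful to compare the restriction rules that arise from framed internalizations of a given decorated bicategory with the arbitrary ones realised here.

\subsection*{Counting horizontal factors}
Since length takes only two values, a finer invariant of a generated cell $\theta \in S(f)$ is the least number of stacks of which it is a product.
Example~\ref{example:width} shows that every positive integer occurs.
For von Neumann algebras, bounding this number leads to a question about products of normal elements in a relative commutant, which we leave open.

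\end{document}
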